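\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Grooved balls]{Grooved balls: an elementary proof that sections and projections do not determine a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Ryabogin and Zvavitch proved that in every even dimension $d\ge4$ there are two essentially different convex bodies of revolution whose central sections, maximal sections and projections have equal volumes in all directions. Their bodies come from the Borsuk--Ulam theorem. We give a short elementary proof with explicit bodies: cut $d-2$ shallow grooves in a ball, placing all but one at the projected vertices of a regular polygon. The same idea gives continuum many pairwise non-congruent smooth bodies with the same data.
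\end{abstract}

\maketitle

\section{Introduction}

Write $\vol$ for $(d-1)$-dimensional volume. For a unit vector $u\in\R^d$, let $H(u,t)=\{z:\langle z,u\rangle=t\}$. The central section, maximal section and projection functions of a convex body $K\subset\R^d$ containing the origin are
\[
A_K(u)=\vol(K\cap u^\perp),\quad
M_K(u)=\max_t\vol(K\cap H(u,t)),\quad
P_K(u)=\vol(K|u^\perp).
\]
None of them changes when $K$ is replaced by $-K$. We give a new proof of the following result.

\begin{theorem}[Nazarov, Ryabogin and Zvavitch {\cite[Theorem 2]{NRZ}}]\label{main}
For every even $d\ge4$ there are non-congruent convex bodies of revolution $K_1,K_2\subset\R^d$, with the origin in their interiors, such that
\[
A_{K_1}\equiv A_{K_2},\qquad M_{K_1}\equiv M_{K_2},\qquad P_{K_1}\equiv P_{K_2}.
\]
\end{theorem}

\subsection*{Previous work}
Theorem \ref{main} answers the even-dimensional analogue of a question of Bonnesen \cite{BF}. For $A$ and $P$ alone, examples exist in all dimensions. One modifies a symmetric body in two places and then reflects one of the modifications in the origin. This idea goes back to Gardner and Vol\v{c}i\v{c} \cite{GV} and to Goodey, Schneider and Weil \cite{GSW}; see Ryabogin and Yaskin \cite{RY}, and \cite{Z} for a recent account. That $M$ alone does not determine a body was shown in \cite{GRYZ}. Non-spherical bodies with constant $M$ were found in \cite{NRZ} for $d=4$ and in \cite{NRZ2} for all $d\ge3$.

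The only earlier proof of Theorem \ref{main} that we know is the one in \cite{NRZ}. It characterizes maximal sections by an integral equation, using Brunn's theorem. For $d=4$ it expresses $M_K$ through the distribution function of the profile of $K$. For $d\ge6$ it solves a nonlinear system of moment equations by the Borsuk--Ulam theorem. Projections are handled by a theorem from \cite{GSW}.

\subsection*{What is new}
From \cite{NRZ} we keep the reflection idea, the division of directions into two ranges, and the use of the fact that $(d-2)/2$ is an integer. The new idea is to subtract \emph{translates of one fixed bump} from the \emph{square} of the profile of the ball. Each translate cuts a groove. The volume that a groove removes from a hyperplane crossing it is then a polynomial in the \emph{position} of the groove. So there are no equations to solve: the shape of the bump is irrelevant, and a regular polygon supplies the positions.

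The resulting proof, given in full in Section \ref{proof}, treats all even $d\ge4$ at once. It does not use the Borsuk--Ulam theorem, Brunn's theorem, an equation for maximal sections, support or radial functions, or the theorem of \cite{GSW}. Its only analytic tool is Fubini's theorem. The bodies can be taken to be intersections of a ball with $d-2$ explicit solid paraboloids. They can also be taken of class $C^\infty_+$, that is, smooth with positive curvature.

The last two sections are not needed for Theorem \ref{main}. Section \ref{many} proves the following strengthening, which appears to be new.

\begin{theorem}\label{continuum}
For every even $d\ge4$ there are continuum many pairwise non-congruent $C^\infty_+$ convex bodies of revolution in $\R^d$ that all have the same functions $A$, $M$ and $P$.
\end{theorem}

Section \ref{egg} gives a short proof of the other result of \cite{NRZ}, the solution of Klee's problem in $\R^4$. We make no claim about odd dimensions.

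\section{Proof of Theorem \ref{main}}\label{proof}

Write points of $\R^d$ as $z=(x,y)\in\R\times\R^{d-1}$, and let $B$ be the closed unit ball.

\subsection{The positions}
Let $n=d-3$, an odd number, let $\theta=\pi/(4n)$, and put
\[
T=\bigl\{\tfrac14\cos(\theta+2\pi k/n):k=1,\dots,n\bigr\},\qquad b=\tfrac34 .
\]
Since $n$ is odd, the listed numbers and their negatives are $\frac14\cos(\theta+\pi m/n)$, $0\le m<2n$. These $2n$ numbers are distinct, because no two of the angles add up to a multiple of $2\pi$. Thus $T$ has $n$ elements and $T\cap(-T)=\emptyset$. Moreover,
\begin{equation}\label{polygon}
\sum_{a\in T}F(a)=\sum_{a\in -T}F(a)\qquad\text{for every polynomial $F$ of degree less than $n$.}
\end{equation}
Indeed, $F(\frac14\cos\alpha)$ is a trigonometric polynomial of degree less than $n$, so its sum over any $n$ equally spaced points of the circle is $n$ times its constant term.

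\subsection{The bodies}
Fix $0<\delta\le\frac1{16}$ such that the intervals $[a-\delta,a+\delta]$, $a\in T\cup(-T)\cup\{\pm b\}$, are pairwise disjoint. Let
\[
\varphi(x)=\max(\delta^2-x^2,0).
\]
We use only that $\varphi$ is even, that it is positive on $(-\delta,\delta)$ and zero elsewhere, that $\varphi\le\delta^2$, and that $x^2+\varphi(x)$ is convex. The \emph{groove} at $a$ is
\[
G_a=\{z:\ 1-\varphi(x-a)<|z|^2\le1\}.
\]
It is relatively open in $B$, it lies in the slab $|x-a|<\delta$, and $G_{-a}=-G_a$. Its complement $B\setminus G_a=\{|y|^2+x^2+\varphi(x-a)\le1\}$ is a sublevel set of a convex function. Hence $K(S)=B\setminus\bigcup_{a\in S}G_a$ is a convex body of revolution, and
\begin{equation}\label{balls}
\sqrt{1-\delta^2}\,B\subset K(S)\subset B.
\end{equation}
Define
\[
K_1=K(T\cup\{b\}),\qquad K_2=K(T\cup\{-b\}),
\]
so that $-K_2=K((-T)\cup\{b\})$. In each of these three bodies the grooves are disjoint. Therefore, for every hyperplane $H$,
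\begin{equation}\label{add}
\vol(K(S)\cap H)=\vol(B\cap H)-\sum_{a\in S}\vol(G_a\cap H).
\end{equation}

\subsection{The bodies are not congruent}\label{congruent}
Both bodies contain $\pm e_1$, so $B$ is the only unit ball containing either of them. An isometry $U$ with $UK_1=K_2$ is therefore orthogonal. It maps the components of $\partial B\setminus K_1$ to those of $\partial B\setminus K_2$. These components are the zones $\{z\in\partial B:|x-a|<\delta\}$, whose boundary spheres span hyperplanes orthogonal to $e_1$. Hence $Ue_1=\pm e_1$ and $T\cup\{-b\}=\pm(T\cup\{b\})$. This is impossible, because $b\ne-b$ and $T\ne-T$.

\subsection{Central sections and projections}\label{AP}
Since $G_{-b}\cap u^\perp=-(G_b\cap u^\perp)$, formula \eqref{add} gives $A_{K_1}(u)=A_{K_2}(u)$.

Let $Z_a$ be the set of $w\in B|u^\perp$ for which the chord $B\cap(w+\R u)$ lies in $G_a$. A chord is connected, and the grooves are disjoint and relatively open. So a chord misses $K(S)$ exactly when it lies in a single groove, and
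\[
P_{K(S)}(u)=P_B(u)-\sum_{a\in S}\vol(Z_a).
\]
Since $Z_{-b}=-Z_b$, we get $P_{K_1}(u)=P_{K_2}(u)$.

\subsection{Maximal sections}
By \eqref{balls}, a section by $H(u,t)$ with $|t|>\delta$ is smaller than the parallel central section. So we need only consider $H=H(u,t)$ with $|t|\le\delta$. Put $\sigma=|e_1-u_1u|=\sqrt{1-u_1^2}$.

\smallskip
\emph{Case 1: $\sigma<\frac12$.} On $B\cap H$ we have
\begin{equation}\label{reach}
|x|=|u_1t+\langle z,e_1-u_1u\rangle|\le|t|+\sigma .
\end{equation}
This is less than $b-\delta$, so $H$ misses $G_b$ and $G_{-b}$. Hence $K_1\cap H=K_2\cap H$, and $M_{K_1}(u)=M_{K_2}(u)$.

\smallskip
\emph{Case 2: $\sigma\ge\frac12$.} The points of $H$ with a given first coordinate $x$ form a $(d-2)$-plane. Its squared distance from the origin is $1-q(x)$, where
\[
q(x)=1-x^2-\Bigl(\frac{t-u_1x}{\sigma}\Bigr)^2 .
\]
For $|x|\le\frac5{16}$ we have
\begin{equation}\label{cross}
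q(x)\ge1-\bigl(\tfrac5{16}\bigr)^2-\bigl(\tfrac34\bigr)^2>\delta^2 .
\end{equation}
So if $|a|\le\frac14$ and $|s|<\delta$, the slice of $G_a\cap H$ at $x=a+s$ is the shell between two concentric $(d-2)$-balls with squared radii $q(a+s)-\varphi(s)>0$ and $q(a+s)$. Let $p=(d-2)/2$, and let $\kappa$ be the volume of the unit $(d-2)$-ball. Fubini's theorem gives
\begin{equation}\label{key}
\vol(G_a\cap H)=\frac{\kappa}{\sigma}\int_{-\delta}^{\delta}
\Bigl[q(a+s)^p-\bigl(q(a+s)-\varphi(s)\bigr)^p\Bigr]\,ds .
\end{equation}
Here $p$ is an integer, $q$ is quadratic, and the terms $q^p$ cancel. So the right side is a polynomial in $a$ of degree at most $2p-2=n-1$. By \eqref{polygon}, the grooves at $T$ and the grooves at $-T$ remove the same total volume from $B\cap H$. By \eqref{add},
\[
\vol(K_1\cap H)=\vol((-K_2)\cap H).
\]
Maximizing over $|t|\le\delta$ gives $M_{K_1}(u)=M_{-K_2}(u)=M_{K_2}(u)$. This proves Theorem \ref{main}. \qed

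\medskip
\noindent\emph{Remark.} With our $\varphi$, the body $K(S)$ is the intersection of $B$ with the solid paraboloids $|y|^2+2ax\le1+a^2-\delta^2$, $a\in S$. For smooth examples, take instead $\varphi(x)=c\exp(-1/(\delta^2-x^2))$ on $(-\delta,\delta)$, with $c>0$ so small that $\varphi\le\delta^2$ and $|\varphi''|\le1$. The defining function $|z|^2+\sum_{a\in S}\varphi(x-a)$ is then smooth with positive definite Hessian, so $K_1$ and $K_2$ are $C^\infty_+$.

\section{Proof of Theorem \ref{continuum}}\label{many}

We repeat the grooves at $T$ on infinitely many scales and reflect each scale independently. Put $\lambda=\frac12\min_{a\in T}|a|\in(0,\frac18]$. Decrease $\delta$ so that $\delta\le\lambda/16$, and take the smooth $\varphi$ of the remark. For a sequence of signs $\varepsilon=(\varepsilon_i)_{i\ge0}$, define
\[
\varphi_i(x)=\frac{\lambda^{2i}}{i!}\,\varphi(\lambda^{-i}x),\qquad
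\psi_\varepsilon(x)=\sum_{i\ge0}\sum_{a\in T}\varphi_i(x-\varepsilon_i\lambda^ia),
\]
and let $K_\varepsilon=\{z:|z|^2+\psi_\varepsilon(x)\le1\}$. The bumps with index $i$, which we call generation $i$, are supported in
\begin{equation}\label{scale}
\lambda^{i+1}<|x|\le\tfrac5{16}\lambda^i .
\end{equation}
So all the bumps have disjoint supports, $\psi_\varepsilon(0)=0$, the series converges in every $C^m$ norm, and $|\psi_\varepsilon''|\le1$. Hence $K_\varepsilon$ is a $C^\infty_+$ body of revolution, obtained by removing countably many disjoint grooves from $B$. Also $K_{-\varepsilon}=-K_\varepsilon$.

Changing $\varepsilon$ replaces some grooves by their reflections in the origin. The argument of \S\ref{AP}, now with countable sums, shows that $A_{K_\varepsilon}$ and $P_{K_\varepsilon}$ do not depend on $\varepsilon$. The argument of \S\ref{congruent} shows that if $K_\varepsilon$ and $K_{\varepsilon'}$ are congruent, then their sets of groove positions agree up to an overall sign. By \eqref{scale} and $T\neq-T$, this forces $\varepsilon'=\pm\varepsilon$. So the bodies with $\varepsilon_0=1$ are pairwise non-congruent.

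It remains to show that $M_{K_\varepsilon}(u)$ does not depend on $\varepsilon$. If $\sigma=0$, then $K_\varepsilon\cap u^\perp=B\cap u^\perp$, and this section is maximal. Otherwise let $j\ge0$ be the least integer with $\sigma\ge\lambda^{j+1}/2$. Put $\tau=\delta\lambda^j$ and consider $H=H(u,t)$ with $|t|\le\tau$.

\emph{The hyperplane $H$ misses every generation $i<j$.} Indeed, if $j\ge1$ then $\sigma<\lambda^j/2$. By \eqref{reach}, $|x|<\lambda^j$ on $B\cap H$, and the claim follows from \eqref{scale}.

\emph{Each generation $i>j$ removes from $B\cap H$ a volume independent of $\varepsilon_i$.} Indeed, for $|x|\le\frac5{16}\lambda^{j+1}$ we have $(|t|+|x|)/\sigma\le\frac34$, so \eqref{cross} holds. Hence \eqref{key} applies to the groove with bump $\varphi_i$ and position $\lambda^ia$, for all $|a|\le\frac14$. The volume it removes is a polynomial in $a$ of degree less than $n$, and \eqref{polygon} gives the claim.

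Thus, for $|t|\le\tau$, the volume of $K_\varepsilon\cap H(u,t)$ depends on $\varepsilon$ only through $\varepsilon_j$. The hyperplane $u^\perp$ meets only generations $i\ge j$, for which $\varphi_i\le\tau^2$. So the central section contains a $(d-1)$-ball of radius $\sqrt{1-\tau^2}$ and is larger than every parallel section with $|t|>\tau$. Therefore $M_{K_\varepsilon}(u)$ depends only on $\varepsilon_j$. Since $K_{-\varepsilon}=-K_\varepsilon$, it does not depend on $\varepsilon_j$ either. \qed

\section{Klee's problem in $\R^4$}\label{egg}

Theorem 1 of \cite{NRZ} states that some convex body of revolution in $\R^4$ other than a ball has constant $M$. The example below is of the type used there, with a profile equimeasurable with that of the ball. We verify it directly from Archimedes' theorem that a nonzero linear function is uniformly distributed on a sphere in $\R^3$.

Let $w(\rho)=\sqrt{1-\rho^2}$. For $0\le c<1$ put
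\[
E_c=\{(x,y)\in\R\times\R^3:\ |y|\le1,\ -(1-c)w(|y|)\le x\le(1+c)w(|y|)\}.
\]
This convex body consists of two half-ellipsoids and is a ball only for $c=0$. It suffices to show that $M_{E_c}(u)$ does not depend on $c$. For $u=\pm e_1$ this is clear, and for $u\perp e_1$ it follows from Cavalieri's principle.

For any other $u$, the hyperplanes orthogonal to $u$ are $x=h+\langle v,y\rangle$, $h\in\R$, with a fixed vector $v$ of length $m>0$. Integrate over the spheres $|y|=\rho$. By Archimedes' theorem, the section has volume
\[
\frac{2\pi\sqrt{1+m^2}}{m}\int_0^1\rho\,\operatorname{length}(I_\rho\cap J_\rho)\,d\rho,
\]
where $I_\rho$ is the interval with center $h$ and radius $m\rho$, and $J_\rho$ is the interval with center $cw(\rho)$ and radius $w(\rho)$. The length is at most $2\min(m\rho,w(\rho))$, with equality when one interval contains the other. Choose $r\in(0,1)$ with $w(r)=mr$, and take $h=cw(r)$. Since $w$ is decreasing,
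\[
|h-cw(\rho)|\le|w(r)-w(\rho)|\le|w(r)-w(\rho)+m(\rho-r)|=|m\rho-w(\rho)|.
\]
So the two intervals are nested for every $\rho$. The upper bound, which does not involve $c$, is therefore attained, and $M_{E_c}\equiv M_{E_0}\equiv4\pi/3$. \qed

\end{document}
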